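\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Amplitude Equation for the Synchronization Transition in a Directed Small-World Network with Many Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive the synchronization transition of identical phase oscillators with phase lag $\alpha$ in a directed small-world network of large mean in-degree $k$. For $\cos\alpha=b/\sqrt{k}$ and $\tau=t/\sqrt{k}$ we prove that the order parameter converges to the solution of $dR/d\tau=\frac12R(1-R^2)[b-(2-R^2)\Lambda(\tau)]$. The function $\Lambda$ is the rescaled neighbor correlation of the incoherent state and depends on neither $R$ nor $b$. The transition is discontinuous, and both transition lines are given by time averages of $\Lambda$. If $\Lambda$ tends to a constant $\rho>0$, there is a subcritical Hopf bifurcation at $b=2\rho$, with an unstable branch $R^2=2-b/\rho$ that ends at $b=\rho$. For nonnormalized coupling, trace formulas of scattering theory show that the critical $b$ is strictly positive. For normalized coupling, $\rho$ is a constant measured in earlier simulations, which we bound from above.
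\end{abstract}
\maketitle

{\bf
Identical oscillators that attract each other can remain incoherent when each of them listens to a finite number of others. The inputs do not cancel exactly, and the irregular force that remains competes with the mean field. This force has a long memory and is produced by the oscillators themselves, so it cannot be replaced by white noise. We show that the problem nevertheless closes when the number of inputs is large. Near the transition, a partially synchronized population is a conformally distorted copy of the incoherent one. The whole bifurcation diagram then follows from one correlation function of the incoherent state.
}

\section*{I. Introduction}
\noindent T\"onjes, Masuda and Kori \cite{TMK} found in simulations that identical Kuramoto--Sakaguchi oscillators \cite{SK} on a directed small-world network can stay incoherent although complete synchronization is linearly stable. They located a line $\alpha_{\rm HP}$ where incoherence is lost abruptly, and conjectured that it is a subcritical Hopf bifurcation. On a second line $\alpha_{\rm P}$ the partially synchronized states meet complete synchronization. For large in-degree $k$, a heuristic ansatz gave $\cos\alpha_{\rm HP}=\varrho_0/\sqrt{k}$, where $\varrho_0\approx0.85$ measures the correlation between neighbors. They left an analytic theory of the transition curve and of the incoherent phase diffusion as open problems.
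\\ \\
The closest later work gives implicit descriptions. Dynamical mean-field theory on sparse directed networks leads to an equation for the distribution of whole trajectories, which is solved numerically \cite{Metz}. Dense random coupling leads to one oscillator in a self-consistent Gaussian field \cite{Stiller,Prueser,Kati,Reddy}, and a possible link between such models and the present one was recently pointed out \cite{Autocorr}. In \cite{Reddy} the Gaussian theory includes a mean field, but it is reduced to an equation for the order parameter only when the disorder vanishes. Perturbation theories around the Watanabe--Strogatz and Ott--Antonsen reductions \cite{WS,Marvel,OA} treat prescribed noise or inhomogeneity \cite{Vlasov,Tyulkina}. The synchronization theorems for expanders and random graphs \cite{Abdalla,Jain} use the gradient structure of undirected coupling without phase lag.
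\\ \\
Here we obtain a closed equation for the order parameter in which the self-generated fluctuations are retained in full. It is exact for $k\to\infty$ and holds for all $0<R<1$. It yields the bifurcation scenario and both transition lines, and it corrects the heuristic Hopf line by a factor of two. To our knowledge, neither this equation nor a proof of a regime of stable incoherence has been given for this model.

\section*{II. The Model}
We take a directed ring of $N$ nodes and add $\lfloor\sigma N\rfloor$ shortcuts with independent, uniformly distributed origins and destinations. Let $A_{ij}$ count the links from $j$ to $i$, let $K_i=\sum_jA_{ij}$, and put $k=\sigma+1$. The phases obey
\beq \label{Eq:Model}
\dot\vartheta_i=\frac{h_i}{K_i}\sum_jA_{ij}\,g(\vartheta_j-\vartheta_i),\qquad g(x)=\sin(x-\alpha)+\sin\alpha ,
\eeq
with total input strength
\beq
h_i=1-\nu+\nu K_i/k,\qquad 0\le\nu\le1 .
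\eeq
This covers both models of \cite{TMK}. The case $\nu=0$ is normalized coupling, and $\nu=1$ is nonnormalized coupling up to the unit of time. The order parameter is $r(t)=|N^{-1}\sum_ie^{\ii\vartheta_i(t)}|$. We use the scaling
\beq \label{Eq:Scaling}
\eps=k^{-1/2},\qquad \cos\alpha=b\eps,\qquad \tau=\eps t ,
\eeq
with fixed $b\ge0$ and $0<\alpha\le\pi/2$. Dots denote $d/dt$ and primes denote $d/d\tau$. The initial phases are
\beq \label{Eq:Init}
e^{\ii\vartheta_i(0)}=\frac{R_0+e^{\ii\varphi_i(0)}}{1+R_0e^{\ii\varphi_i(0)}} ,
\eeq
where the $\varphi_i(0)$ are independent, uniform and independent of the network. This is the Poisson kernel distribution with order parameter $R_0$. Small $R_0$ describes random phases with a weak bias.
\\ \\
For $N\to\infty$ the inputs of a node, their inputs, and so on form a random tree with independent in-degrees $K=1+{\rm Poisson}(\sigma)$. Let $\theta=\vartheta-t\sin\alpha$ and $z=e^{\ii\theta}$ refer to the root of this tree. Then
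\beq \label{Eq:Tree}
\dot\theta=\eps\omega\sin\alpha+\im\Big[e^{-\ii\alpha}\bar z\,\frac hK\sum_{j=1}^Kz_j\Big],\qquad \omega=\nu\,\frac{K-k}{\sqrt k} .
\eeq
The processes $z_j$ are independent copies of $z$, and they are independent of $K$ and $z(0)$. We write $Z=\E z$. In Appendix A we show that $r(t)\to|Z(t)|$ in probability, uniformly on bounded time intervals.

\section*{III. Results}
\subsection*{Phase diffusion in the incoherent state}
As a reference we use the solution $y_i=e^{\ii\varphi_i}$ of Eq.~(\ref{Eq:Tree}) on the same tree, with $\alpha=\pi/2$ and with the uniform initial phases $\varphi_i(0)$. At the root it obeys
\beq \label{Eq:Ref}
\varphi'=\omega+\im(\xi_k\bar y),\qquad \xi_k=-\ii\,\frac{\sqrt k\,h}{K}\sum_{j=1}^Ky_j ,
\eeq
and we define $\Lambda_k(\tau)=\re\E[\xi_k\bar y]$.

For $\nu=0$ this one solution describes the incoherent state at every $\alpha$. Indeed, shifting all phases at depth $L$ of the tree by $L\alpha$ turns a solution without lag into one with lag $\alpha$, and it preserves the uniform initial distribution. Without lag the neighbor correlation is real, by the symmetry $\theta\to-\theta$. Hence for $R_0=0$
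\beq \label{Eq:Corr}
\E[\bar z z_1]=\Lambda_k\,k^{-1/2}e^{\ii\alpha} .
\eeq
Thus $\Lambda_k$ is the quantity whose stationary value is called $\varrho_0$ in \cite{TMK}.
\\ \\
{\bf Theorem 1.} {\it Let $\varphi(0)$ be uniform, let $\omega$ be centered Gaussian with variance $\nu^2$, and let $\xi$ be a continuous, centered, circularly symmetric Gaussian process, all three independent. The problem
\beq \label{Eq:Gauss}
\varphi'=\omega+\im(\xi e^{-\ii\varphi}),\qquad \E[\xi(\tau_1)\bar\xi(\tau_2)]=\E\,e^{\ii\varphi(\tau_1)-\ii\varphi(\tau_2)}
\eeq
has exactly one solution in law. For $k\to\infty$ the process (\ref{Eq:Ref}) converges in law to it, and}
\beq
\Lambda_k(\tau)\to\Lambda(\tau):=\re\E[\xi(\tau)e^{-\ii\varphi(\tau)}] .
\eeq
The proof is in Appendix A. Equations of this form are known from dense random coupling \cite{Stiller,Prueser,Kati}. What is new is that the same process also governs the states with a macroscopic mean field.

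\subsection*{Amplitude equation}
\noindent{\bf Theorem 2.} {\it Fix $\nu$, $b$, $0<R_0<1$ and $T>0$. Let $R(\tau)$ solve
\beq \label{Eq:Amp}
R'=\tfrac12R\,(1-R^2)\left[b-(2-R^2)\Lambda(\tau)\right],\qquad R(0)=R_0 .
\eeq
Then for every $\kappa>0$
\beq \label{Eq:Limit}
\lim_{k\to\infty}\ \limsup_{N\to\infty}\ \mathbb{P}\Big(\sup_{\tau\le T}|r(\sqrt k\,\tau)-R(\tau)|>\kappa\Big)=0 .
\eeq
More precisely, on the tree there are deterministic functions $a$, $\Phi$ and $\gamma$ such that
\beq \label{Eq:Copy}
z=e^{\ii\Phi}\,\frac{a+e^{\ii\gamma}y}{1+ae^{\ii\gamma}y}+O(\eps)
\eeq
in root mean square, uniformly for $\tau\le T$. The function $a$ is within $O(\eps)$ of the solution of Eq.~(\ref{Eq:Amp}) with $\Lambda_k$ in place of $\Lambda$. The angles satisfy $\dot\Phi=-\frac12(1+a^2)+O(\eps)$ and $\dot\gamma=\frac12(1-a^2)+O(\eps)$.}
\\ \\
This is our main result, and it is proved in Appendix B. By Eq.~(\ref{Eq:Copy}), one M\"obius map, common to all nodes, carries the incoherent trajectories onto the partially synchronized ones. In particular $Z=ae^{\ii\Phi}+O(\eps)$. A weak mean field therefore rotates with frequency $-1/2$ relative to the oscillators, so the onset of synchronization is oscillatory.

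\subsection*{Bifurcation scenario}
We do not assume that the process (\ref{Eq:Gauss}) becomes stationary. Define
\beq
S(\tau)=\int_0^\tau\Lambda,\qquad \Lambda_-=\liminf_{\tau\to\infty}\frac{S(\tau)}\tau,\qquad \Lambda_+=\limsup_{\tau\to\infty}\frac{S(\tau)}\tau .
\eeq
These numbers depend only on $\nu$.
\\ \\
{\bf Theorem 3.} {\it The solutions of Eq.~(\ref{Eq:Amp}) with $0<R_0<1$ behave as follows for $\tau\to\infty$.
\begin{enumerate}
\item[(a)] If $b<2\Lambda_-$, then $R\to0$ for all sufficiently small $R_0$.
\item[(b)] If $b>2\Lambda_-$, then $\limsup R=1$ for every $R_0$. If $b>2\Lambda_+$, then $R\to1$.
\item[(c)] If $b>\Lambda_+$, then $R\to1$ for all $R_0$ sufficiently close to $1$.
\item[(d)] If $b<\Lambda_+$, then $\liminf R=0$ for every $R_0$. If $b<\Lambda_-$, then $R\to0$.
\item[(e)] If $b>0$, at most one solution stays in a compact subset of $(0,1)$. If $\Lambda(\tau)\to\rho$ and $\rho<b<2\rho$, there is exactly one. It satisfies $R^2\to2-b/\rho$ and separates the basins of $0$ and $1$.
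\end{enumerate}}

To prove this, put $x=R^2$ and $V(x)=\frac12\ln[(1-x)^{-2}-1]$. The function $V$ increases from $-\infty$ to $\infty$ on $(0,1)$, with $dV/dx=1/[x(1-x)(2-x)]$. Equation (\ref{Eq:Amp}) becomes
\beq \label{Eq:V}
V(x(\tau))=V(x(0))+\int_0^\tau\frac{b}{2-x}-S(\tau) .
\eeq
The integrand lies between $b/2$ and $b$, which gives (b) and (d).

For (a), choose $x_1\in(0,1)$ with $b/(2-x_1)<\Lambda_-$. Then $b\tau/(2-x_1)-S(\tau)$ has a finite maximum $M$ and tends to $-\infty$. If $V(x(0))+M<V(x_1)$, the solution never reaches $x_1$, and $V\to-\infty$. Part (c) follows in the same way from an $x_1$ with $b/(2-x_1)>\Lambda_+$.

For (e), take two solutions that stay in a compact subset of $(0,1)$. The term $S$ cancels from the difference of their values of $V$. This difference therefore grows exponentially unless it is zero, so the solutions coincide. Now let $\Lambda\to\rho$ and $x_*=2-b/\rho$. Outside any neighborhood of $x_*$, the derivative of $V(x(\tau))$ eventually has the sign of $x-x_*$ and is bounded away from zero. Hence every solution tends to $0$, $x_*$ or $1$, and the basins of $0$ and $1$ are open. They are nonempty by (a) and (c), so they cannot cover $(0,1)$. The remaining solution separates them because solutions do not cross. This completes the proof.
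\\ \\
In the scaling limit, the states $R=0$ and $R=1$ thus lose stability on the lines
\beq \label{Eq:Lines}
\sqrt k\cos\alpha_{\rm HP}=2\Lambda_-,\qquad \sqrt k\cos\alpha_{\rm P}=\Lambda_+ .
\eeq
The first transition is discontinuous: arbitrarily close to the line, on its unstable side, any initial bias grows to values arbitrarily close to one. If $\Lambda(\tau)\to\rho>0$, the limiting equation is
\beq
R'=\tfrac12(b-2\rho)R+\tfrac12(3\rho-b)R^3-\tfrac12\rho R^5 .
\eeq
At $b=2\rho$ its cubic coefficient is $\rho/2>0$. This is the subcritical Hopf bifurcation conjectured in \cite{TMK}. The system is bistable for $\rho<b<2\rho$, and the two lines obey the parameter-free relation $\cos\alpha_{\rm HP}=2\cos\alpha_{\rm P}$.

\subsection*{Bounds on the transition point}
\noindent{\bf Theorem 4.} {\it For all $\nu$ one has $0\le\Lambda_-\le\Lambda_+\le\sqrt\pi/2$. For $\nu>0$,}
\beq \label{Eq:Bounds}
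\frac1\nu\sqrt{\frac\pi8}\,\exp\Big(-\frac{\nu^2+\sqrt2\,\nu+3/2}{2\nu^2}\Big)\ \le\ \Lambda_-\ \le\ \Lambda_+\ \le\ \frac1\nu\sqrt{\frac\pi8} .
\eeq
The proof is in Appendix C. For every $\nu>0$, incoherence is therefore stable in the scaling limit over a range of strictly attractive couplings. For the nonnormalized model we obtain, with no further assumption,
\beq
0.17<\sqrt k\cos\alpha_{\rm HP}<1.26 .
\eeq
For the normalized model, $b>\sqrt\pi$ implies $R\to1$ from every $R_0>0$.

\section*{IV. Discussion}
\subsection*{Origin of the factor two}
The linear part of Eq.~(\ref{Eq:Amp}) has a simple interpretation. In the incoherent state the mean of $-\partial\dot\theta/\partial\theta$ is $\eps\Lambda$. Each oscillator is pulled toward its own local field and initially forgets a displacement at this mean rate. The collective mode oscillates much faster than the local fields change, so only this initial rate damps it. Without damping the mode would grow at the rate $\frac12\cos\alpha$, as for global coupling. The balance is $\cos\alpha=2\eps\Lambda$. The line $\cos\alpha=\varrho_0/\sqrt k$, proposed in \cite{TMK} for $\alpha_{\rm HP}$, turns out to be the other end of the unstable branch.

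\subsection*{Comparison with published simulations}
The measured value $\varrho_0\approx0.85$ \cite{TMK} lies about four percent below our upper bound $\sqrt\pi/2\approx0.886$. Table \ref{Tab:Compare} compares Eq.~(\ref{Eq:Lines}), evaluated with this value, to the published transition points. They lie inside the predicted bistable interval and nearer to our Hopf line than to the heuristic one. A difference of $0.03$ to $0.05$ in $\alpha$ remains. At these degrees the seed criterion $\sin\alpha=\sigma/(\sigma+1)$, which was derived heuristically in \cite{TMK} for $\alpha_{\rm P}$, fits the data more closely. The data come from finite networks and from an extrapolation to $R=0$. We have not determined the cause of the difference.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
$k$ & 25 & 64 & 100\\
\hline
$\alpha_{\rm HP}$ reported in \cite{TMK} & 1.27 & 1.39 & 1.43\\
$\alpha_{\rm HP}=\arccos(2\varrho_0/\sqrt k)$ & 1.22 & 1.36 & 1.40\\
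$\alpha_{\rm P}=\arccos(\varrho_0/\sqrt k)$ & 1.40 & 1.46 & 1.49\\
\hline
\end{tabular}
\caption{\small Published transition points for normalized coupling, and the asymptotic lines (\ref{Eq:Lines}) with $\Lambda_\pm=\varrho_0=0.85$.}
\label{Tab:Compare}
\end{table}

\subsection*{Range of validity}
The limits are taken in the order $N\to\infty$, $k\to\infty$, $\tau\to\infty$, and stability refers to the initial distributions (\ref{Eq:Init}). We make no claim about infinite times at fixed $k$, or about low shortcut densities. The limit also does not distinguish complete synchronization from states in which $1-R$ vanishes as $k\to\infty$. It therefore does not resolve a saddle-node point close to $R=1$, or the directed percolation behavior reported in \cite{TMK}.

Two properties of the process (\ref{Eq:Gauss}) are not proved here. One is that $\Lambda(\tau)$ converges. The other is that $\Lambda_->0$ at $\nu=0$. For normalized coupling both are supported by the measurement of $\varrho_0$. No proof in this paper uses them, except where convergence is stated as a hypothesis.

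\section*{V. Summary and Conclusions}
At high shortcut density, the synchronization transition is governed by the single equation (\ref{Eq:Amp}). Its only input is the neighbor correlation of the incoherent state, which is fixed by a Gaussian problem with a unique solution. The equation gives both transition lines and shows that the transition is discontinuous. When the correlation becomes stationary, it also gives the unstable branch in closed form.
\\ \\
For nonnormalized coupling we have proved that the critical lag lies at a distance of exact order $k^{-1/2}$ from $\pi/2$. For normalized coupling the corresponding lower bound still rests on a measured constant.

\section*{Appendix A : The Infinite Network and Its Gaussian Limit}
\subsection*{The limit $N\to\infty$}
This step is a standard local convergence argument (compare \cite{Lacker,Metz}). Let $\vartheta^{(n)}$ be the Picard iterates of Eq.~(\ref{Eq:Model}), starting from the constant initial phases. Put $Q_{ij}=\frac12(\delta_{ij}+A_{ij}/K_i)$. Since $|g|\le2$ and $g$ has Lipschitz constant one, induction gives on $[0,t]$
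\beq
|\vartheta_i^{(n+1)}-\vartheta_i^{(n)}|\le B_i^{(n)}:=\frac{(2t)^{n+1}}{(n+1)!}\big[({\rm diag}(h)\,Q)^nh\big]_i .
\eeq
On a finite network the same bound holds for $|\vartheta_i-\vartheta_i^{(n)}|$.

The last factor is the mean product of $n+1$ values of $h$ along a random walk with transition matrix $Q$. On the tree each of these values has the law of $h$ at the root. H\"older's inequality gives $\E B^{(n)}\le\E(2th)^{n+1}/(n+1)!$, which is summable. The iterates therefore converge almost surely to a solution. It depends only on the subtree that feeds the node, and it commutes with a common rotation of the initial phases. This gives Eq.~(\ref{Eq:Tree}) with the stated independence.

Both $\vartheta_i^{(n)}$ and $B_i^{(n)}$ are determined by the inputs up to depth $n+1$. Explore these for two uniformly chosen nodes of the finite network. Each explored node has its ring predecessor and an asymptotically Poisson number of shortcuts with uniform origins. With probability tending to one, no node is met twice. The two neighborhoods thus converge in total variation to independent trees. Letting $N\to\infty$ and then $n\to\infty$, the mean of $N^{-1}\sum_iz_i(t)$ tends to $Z(t)$ and its variance tends to zero. This average has Lipschitz constant at most $3$ in $t$, so the convergence is uniform on bounded intervals.

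\subsection*{Moment bounds}
Write $\|\cdot\|_p$ for the $L^p$ norm. Let $f$ be a function of the tree and its initial phases, and let $f_j$ be its value on the subtree of input $j$. Define
\beq
\G[f]=s\sum_{j=1}^K(f_j-\E f),\qquad s=\frac{\sqrt k\,h}{K} .
\eeq
Uniformly in $k\ge2$, all moments of $K/k$, $k/K$ and $s/\eps$ are bounded, and for every $\lambda>0$
\begin{gather}
\|\G[f]\|_4^4\le C\big(\|f\|_2^4+\eps^2\|f\|_4^4\big), \label{Eq:M4}\\
\E e^{\lambda|\omega|}+\E e^{\lambda s}+\E e^{\lambda|\G[f]|}\le C_\lambda\qquad\text{if }|f|\le1 . \label{Eq:Mexp}
\end{gather}
To see this, note that $k/2\le K\le2k$ except on an event of probability at most $Ce^{-ck}$. Together with $K\ge1$ and the Poisson generating function, this gives the bounds on $K/k$, $k/K$, $s$ and $\omega$. Equation (\ref{Eq:M4}) then follows from
\[
\E\big[|\G[f]|^4\,\big|\,K\big]\le s^4\big(3K^2\|f-\E f\|_2^4+K\|f-\E f\|_4^4\big).
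\]
For the last term of Eq.~(\ref{Eq:Mexp}), use Hoeffding's inequality when $k/2\le K\le2k$, where $s^2K\le8$. On the exceptional event use $|\G[f]|\le2\sqrt k\,h$, the bound $\E e^{4\lambda\sqrt k h}\le e^{C\sqrt k}$ and the Cauchy--Schwarz inequality.

The law of the reference solution is invariant under a common rotation of all phases. Hence $y(\tau)$ is uniform given $K$. For $p\ge1$ put $\eta_p=\G[y^p]$, so that $\xi_k=-\ii\eta_1$. By Eq.~(\ref{Eq:Mexp}), all moments of $\eta_p$ and $\varphi'$ are bounded uniformly in $p$, $k$ and $\tau$. By Eq.~(\ref{Eq:M4}),
\beq \label{Eq:EtaDot}
\|\eta_p'\|_4=p\,\|\G[\varphi'y^p]\|_4\le Cp .
\eeq

\subsection*{Proof of Theorem 1}
These bounds make $(\omega,\xi_k,\varphi)$ tight for uniform convergence on bounded intervals. Take a convergent subsequence. Given $K$, the field $\xi_k$ is a sum of independent, identically distributed, rotation invariant terms of modulus $s$. Moreover $s\to0$ and $s^2K\to1$ in probability. By the Lindeberg theorem, conditionally on $K$ and $\varphi(0)$, its limit is circular Gaussian with the limiting covariance of $y$. The limit is therefore independent of $\omega$ and $\varphi(0)$. The limit of $\omega$ is Gaussian with variance $\nu^2$. Solutions of Eq.~(\ref{Eq:Ref}) depend continuously on these inputs, so the limit solves Eq.~(\ref{Eq:Gauss}).

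For uniqueness, take any coupling of two solutions $y=e^{\ii\varphi}$ and $\tilde y$, and put $d_0(\tau)=\|y(\tau)-\tilde y(\tau)\|_2\le2$. Construct a circular Gaussian pair $(\xi,\tilde\xi)$ with the Hermitian covariances of $(y,\tilde y)$. Drive two phases by these fields, with the same $\omega$ and $\varphi(0)$. By Eq.~(\ref{Eq:Gauss}), this is a new coupling of the same two laws. Gronwall's inequality gives, for $\tau\le T$,
\[
|\varphi-\tilde\varphi|(\tau)\le e^{\int_0^T|\xi|}\int_0^\tau|\xi-\tilde\xi| .
\]
The prefactor has finite moments by Jensen's inequality, and $\|\xi-\tilde\xi\|_4=2^{1/4}d_0$. The new distance thus obeys $d_1(\tau)\le C\int_0^\tau d_0$, with $C$ depending only on $T$. Iteration gives $d_n\le2(CT)^n/n!\to0$, so the two laws agree. Hence the whole sequence converges, and $\Lambda_k\to\Lambda$ by uniform integrability.

\subsection*{Higher harmonics}
We will also need
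\beq \label{Eq:Harm}
\big|\E[\bar\eta_p\,y^p]\big|\le C_T\,p^2\eps\qquad(p\ge2,\ \tau\le T).
\eeq
By exchangeability the expectation equals $\E[\sqrt k\,h\,\bar y_1^{\,p}y^p]$. Rotating the subtree of the first input by an angle $\chi$ preserves the law and replaces $y_1$ by $e^{\ii\chi}y_1$. Let $\varphi_v$ be the phase of the root when it is driven by
\[
-\ii\,v\,e^{\ii\chi}y_1-\ii s\sum_{j\ge2}y_j,\qquad 0\le v\le s .
\]
This field is bounded in modulus by $|\xi_k|+2s$. The first and second variational equations then give
\[
|\partial_v\varphi_v|^2+|\partial_v^2\varphi_v|\le J:=C\exp\Big(C\int_0^T(|\xi_k|+s)\Big),
\]
and $J$ has bounded moments by Eq.~(\ref{Eq:Mexp}).

Expand $e^{\ii p\varphi_v}$ to first order about $v=0$ and evaluate at $v=s$. The constant term does not depend on $\chi$, and the linear term contains only $e^{\pm\ii\chi}$. Both vanish when multiplied by $e^{-\ii p\chi}$ and averaged over $\chi$. The remainder is at most $p^2s^2J$. Since $\E[\sqrt k\,h\,s^2J]\le C\eps$, Eq.~(\ref{Eq:Harm}) follows.

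\section*{Appendix B : Derivation of the Amplitude Equation}
\subsection*{M\"obius frame}
We use the Watanabe--Strogatz transformation \cite{WS,Marvel} generated by the true mean field $Z$. Put $Y=Ze^{-\ii(\alpha+\Phi)}$, and define deterministic functions by
\beq \label{Eq:WS}
\dot a=\frac{1-a^2}2\re Y,\qquad \dot\Phi=\frac{1+a^2}{2a}\im Y,\qquad \dot\gamma=-\frac{1-a^2}{2a}\im Y ,
\eeq
with $a(0)=R_0$ and $\Phi(0)=\gamma(0)=0$.

Let $R_k$ solve Eq.~(\ref{Eq:Amp}) with $\Lambda_k$ in place of $\Lambda$. The $\Lambda_k$ are uniformly bounded, so there is a $\delta>0$, independent of $k$, with $2\delta\le R_k\le1-2\delta$ on $[0,T]$. We work up to the first time $T_k$ at which $a$ leaves $(\delta,1-\delta)$, and set $T_k=T$ if it does not leave before $T$. Constants may depend on $T$, $b$ and $\delta$, but not on $k$.

At every node define $\zeta=e^{\ii\psi}$ by
\beq \label{Eq:Frame}
ze^{-\ii\Phi}=\frac{a+\zeta}{1+a\zeta}=a+(1-a^2)u(\zeta),\qquad u(\zeta)=\frac\zeta{1+a\zeta} .
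\eeq
By Eq.~(\ref{Eq:Init}), $\psi(0)=\varphi(0)$. With $P(\zeta)=\bar\zeta+2a+a^2\zeta$ we have
\[
\frac{\partial\theta}{\partial\psi}=\frac{1-a^2}{|1+a\zeta|^2},\qquad
\frac{\partial\theta}{\partial a}=-\frac{2\sin\psi}{|1+a\zeta|^2},\qquad
\bar ze^{\ii\Phi}=\frac{P(\zeta)}{|1+a\zeta|^2} .
\]
The local field in Eq.~(\ref{Eq:Tree}) equals $(1+\eps\omega)Z+\eps\G[z]$. Substituting, and using Eq.~(\ref{Eq:WS}), gives the exact equation $(\psi-\gamma)'=F$, where
\beq \label{Eq:F}
F=\omega\,\frac{|1+a\zeta|^2\sin\alpha+\im[YP(\zeta)]}{1-a^2}+\im\big[e^{-\ii\alpha}XP(\zeta)\big],\qquad X=\G[u(\zeta)] .
\eeq

\subsection*{Comparison with the incoherent state}
Put $\Delta=\psi-\gamma-\varphi$, $D(\tau)=\|\Delta(\tau)\|_2$, $\hat\zeta=e^{\ii\gamma}y$ and
\[
\hat X=\G[u(\hat\zeta)]=\sum_{p\ge1}(-a)^{p-1}e^{\ii p\gamma}\eta_p .
\]
Since $\hat\zeta$ is uniform, $\E u(\hat\zeta)=0$, and so $|\E u(\zeta)|\le CD$. Equations (\ref{Eq:Scaling}), (\ref{Eq:WS}) and (\ref{Eq:Frame}) now give
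\beq \label{Eq:Y}
Y=-\ii a+O(\eps+D),\qquad \dot a=O(\eps+D),\qquad \frac{2\dot\gamma}{1-a^2}=1+O(\eps+D).
\eeq
The difference $u(\zeta)-u(\hat\zeta)$ is bounded and has $L^2$ norm at most $CD$. By Eq.~(\ref{Eq:M4}), $\|X-\hat X\|_4^4\le C(D^4+\eps^2D^2)$. Define
\beq
\hat F=\omega(1+a\re\hat\zeta)-\re[\hat XP(\hat\zeta)] ,
\eeq
which is Eq.~(\ref{Eq:F}) at $\alpha=\pi/2$, $Y=-\ii a$ and $\zeta=\hat\zeta$. Then
\beq \label{Eq:FF}
|F-\hat F|\le A|\Delta|+B_0,\qquad A=C(|\omega|+|\hat X|),\qquad \|B_0\|_4\le C(\eps+D).
\eeq

Next we expand $\hat F$ in the fast angle $\gamma$. The term without $\gamma$ is $\omega-\re(\eta_1\bar y)=\varphi'$. It does not depend on $a$, and this is why the problem closes. With $\eta_0=0$, the full expansion is
\beq
\hat F=\varphi'+\re\sum_{n\ge1}c_ne^{\ii n\gamma},\qquad
c_n=\delta_{n1}\,a\omega y-(-a)^n\big(\eta_{n+1}\bar y-2\eta_n+\eta_{n-1}y\big).
\eeq
Regard $c_n$ as a function of $a$ and $\tau$. By Eqs.~(\ref{Eq:Mexp}) and (\ref{Eq:EtaDot}), the $L^4$ norms of $c_n$, $\partial_ac_n$ and $\partial_\tau c_n$ are at most $Cn(1-\delta)^n$. We remove the oscillating terms with the corrector
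\[
W=\frac{2\eps}{1-a^2}\re\sum_{n\ge1}\frac{c_ne^{\ii n\gamma}}{\ii n} .
\]
Since $\eps\gamma'=\dot\gamma$ and $\eps a'=\dot a$, Eq.~(\ref{Eq:Y}) yields
\[
\|W\|_4\le C\eps,\qquad \|W'-(\hat F-\varphi')\|_4\le C(\eps+D).
\]
Combining this with $\Delta'=F-\varphi'$ and Eq.~(\ref{Eq:FF}), we obtain
\[
|(\Delta-W)'|\le A|\Delta-W|+B_1,\qquad \|B_1\|_3\le C(\eps+D),
\]
where $B_1$ includes the term $A|W|$. As $\Delta(0)=0$, Gronwall's inequality gives
\[
|\Delta(\tau)|\le|W(\tau)|+e^{\int_0^\tau A}\Big(|W(0)|+\int_0^\tau B_1\Big).
\]
The exponential is bounded in $L^6$, by Jensen's inequality and Eq.~(\ref{Eq:Mexp}). H\"older's inequality then gives $D(\tau)\le C\eps+C\int_0^\tau D$. Therefore
\beq \label{Eq:D}
D(\tau)\le C\eps\qquad(\tau\le T_k).
\eeq

\subsection*{Evolution of the amplitude}
Equation (\ref{Eq:D}) determines $\dot a$ only up to $O(\eps)$, which is the size of the drift we want. We obtain the drift from an exact identity for the Lyapunov function of Watanabe and Strogatz \cite{WS},
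\[
\mathcal H=\E\ln\frac{|1+a\zeta|^2}{1-a^2} .
\]
By Eq.~(\ref{Eq:WS}), $\dot a+\ii a\dot\gamma=\frac12(1-a^2)\bar Y$. Hence
\[
\frac d{dt}\ln\frac{|1+a\zeta|^2}{1-a^2}=\re\big[\bar Y\big(a+(1-a^2)u(\zeta)\big)\big]-2\eps aF\im u(\zeta).
\]
The first term has expectation $\re[\bar YZe^{-\ii\Phi}]=|Z|^2\cos\alpha$, so that
\beq \label{Eq:H}
\mathcal H'=b|Z|^2-2a\,\E[F\im u(\zeta)] .
\eeq
Because $\E\ln|1+a\hat\zeta|=0$, Eqs.~(\ref{Eq:FF}) and (\ref{Eq:D}) give
\[
\mathcal H=-\ln(1-a^2)+O(\eps),\qquad |Z|=a+O(\eps),\qquad \E[F\im u(\zeta)]=\im\E[\hat Fu(\hat\zeta)]+O(\eps).
\]

Only rotation invariant terms contribute to the last expectation. The term proportional to $\omega$ vanishes, since $\hat\zeta$ is uniform given $K$ and $\E\omega=0$. The product $\hat XPu=\hat X(1+a\hat\zeta)$ contains only positive harmonics and has mean zero. For the conjugate part we write
\[
\overline{P(\zeta)}\,u(\zeta)=\frac{(a+\zeta)^2}{1+a\zeta}=\sum_{p\ge0}\beta_p\zeta^p,\qquad \beta_1=a(2-a^2),\qquad|\beta_p|\le C .
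\]
Using $\eta_1=\ii\xi_k$ for $p=1$ and Eq.~(\ref{Eq:Harm}) for $p\ge2$, we find
\[
\E[\hat Fu(\hat\zeta)]=-\frac12\sum_{p\ge1}(-a)^{p-1}\beta_p\,\E[\bar\eta_py^p]=\frac\ii2\,a(2-a^2)\,\E[\bar\xi_ky]+O(\eps).
\]
The imaginary part is $\frac12a(2-a^2)\Lambda_k+O(\eps)$. Integrating Eq.~(\ref{Eq:H}) gives
\beq
-\ln(1-a^2)=-\ln(1-R_0^2)+\int_0^\tau a^2\big[b-(2-a^2)\Lambda_k\big]+O(\eps).
\eeq
Without the error term, this is the integral equation of $R_k$. Gronwall's inequality gives $|a-R_k|\le C\eps$ on $[0,T_k]$. For large $k$ the function $a$ thus cannot reach $\delta$ or $1-\delta$, and $T_k=T$.

Equation (\ref{Eq:Copy}) and the two frequencies now follow from Eqs.~(\ref{Eq:WS}), (\ref{Eq:Frame}), (\ref{Eq:Y}) and (\ref{Eq:D}). Finally, $\Lambda_k\to\Lambda$ boundedly by Theorem 1, so $R_k\to R$ uniformly. Together with the limit $N\to\infty$ of Appendix A, this gives Eq.~(\ref{Eq:Limit}) and proves Theorem 2.

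\section*{Appendix C : Trace Formulas}
Since $\xi(\tau)$ is a standard complex Gaussian, $\Lambda\le\E|\xi|=\sqrt\pi/2$. For the other bounds, consider the equation
\beq \label{Eq:Riccati}
w'=\ii\omega w+\tfrac12(q-\bar qw^2),\qquad w(0)=0 ,
\eeq
with a complex function $q$ supported in $[0,T]$. Its flow consists of M\"obius maps of the unit disk. Differentiation shows that
\beq
\ell_q(\omega):=-\ln(1-|w(T)|^2)=\int_0^T\re(\bar qw)\ \ge0 .
\eeq
For $q=\xi$ on $[0,T]$, the process $e^{\ii\varphi}$ of Eq.~(\ref{Eq:Gauss}) obeys the same differential equation, with a uniform initial value on the circle. By the mean value property, its average over $\varphi(0)$ is $w$. Therefore
\beq \label{Eq:S}
S(T)=\E\,\ell_\xi(\omega)\ge0 ,
\eeq
which proves $\Lambda_-\ge0$.
\\ \\
Equation (\ref{Eq:Riccati}) is the Riccati form of the defocusing Zakharov--Shabat system, and $e^{-\ell_q}$ is its transmission probability. For smooth, compactly supported $q$, the classical trace formulas \cite{FT} read
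\beq \label{Eq:Trace}
\int\ell_q\,d\omega=I_0:=\frac\pi2\int|q|^2d\tau,\qquad
\int\omega^2\ell_q\,d\omega=I_2:=\frac\pi2\int\Big(|q'|^2+\frac{|q|^4}4\Big)d\tau .
\eeq
The normalization can be checked by inserting the large-$\omega$ expansion
\[
w=\frac{\ii q}{2\omega}+\frac{q'}{2\omega^2}-\frac{\ii}{\omega^3}\Big(\frac{q''}2-\frac{|q|^2q}8\Big)+\dots
\]
into the dispersion relation $\int\bar qw\,d\tau=(\ii/\pi)\int\ell_q(x)(\omega-x)^{-1}dx$, valid for $\im\omega>0$.

Let $\nu>0$, and let $f$ be the Gaussian density of $\omega$. For every $m>0$,
\[
f(\sqrt m)\Big(1-\frac{\omega^2-m}{2\nu^2}\Big)\le f(\omega)\le f(0).
\]
Since $\ell_q\ge0$, Eq.~(\ref{Eq:Trace}) implies
\beq \label{Eq:Sandwich}
f(\sqrt m)\Big(I_0-\frac{I_2-mI_0}{2\nu^2}\Big)\le\int f\,\ell_q\,d\omega\le f(0)I_0 .
\eeq
These inequalities extend to $q\in H_0^1(0,T)$ by approximation, because $\ell_q(\omega)$ is continuous in $q$ and bounded by $\int|q|$.

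We apply them to $q(\tau)=\min(1,\tau,T-\tau)\,\xi(\tau)$ with $T\ge2$. Self-consistency gives $\E|\xi|^2=1$, $\E|\xi|^4=2$ and
\[
\E|\xi'|^2=\E\varphi'^2\le\E(|\omega|+|\xi|)^2=\nu^2+\sqrt2\,\nu+1 .
\]
In particular $q\in H_0^1(0,T)$ almost surely. With $m=\nu^2+\sqrt2\,\nu+3/2$, we obtain
\[
\E I_0=\frac\pi2T+O(1),\qquad \E I_2\le m\,\frac\pi2T+O(1).
\]

It remains to remove the cutoff. Let $d=2\,{\rm artanh}|w|$ be the hyperbolic distance of $w$ from the origin. Then $\ell_q=2\ln\cosh(d/2)$, which has Lipschitz constant one in $d$. The flow of Eq.~(\ref{Eq:Riccati}) over any interval is a hyperbolic isometry, and it moves the origin by at most the integral of $|q|$ over that interval. The flows for $q$ and $\xi$ agree on $[1,T-1]$. The triangle inequality thus gives
\[
|\ell_q-\ell_\xi|\le2\Big(\int_0^1+\int_{T-1}^T\Big)|\xi| ,
\]
and the right side has bounded mean. Since $\omega$ is independent of $\xi$, Eqs.~(\ref{Eq:S}) and (\ref{Eq:Sandwich}) yield
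\beq
\frac\pi2f(\sqrt m)\,T-O(1)\le S(T)\le\frac\pi2f(0)\,T+O(1).
\eeq
This is Eq.~(\ref{Eq:Bounds}), and Theorem 4 is proved.

\end{document}
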